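\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PML}{\mathcal{PML}}

\begin{document}

\title{Heegaard splittings of exact distance via surgery on cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every genus $g\geq 2$ and every $n\geq 0$, apart from the impossible pair $(g,n)=(2,1)$, we find a knot in $S^3$ on which every non-trivial Dehn surgery turns the standard genus $g$ splitting into a splitting of Hempel distance exactly $n$. A similar result holds in other closed orientable $3$-manifolds. For an arbitrary knot we show that, with at most three exceptional slopes, Dehn filling lowers the distance by at most $54$.
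\end{abstract}

\maketitle

\section{Introduction}

This paper studies the effect of Dehn surgery on the Hempel distance of a Heegaard splitting. Lustig and Moriah \cite{LM1} constructed, for every $n$, a knot in $S^3$ all but four of whose horizontal $\frac1m$-surgeries have a splitting of distance at least $n$. We show that the distance can be prescribed exactly, in every genus, and for all non-trivial slopes at once:

\medskip
\noindent{\bf Theorem \ref{sphere}.}
{\it Let $S^3=V\cup_\Sigma W$ be the Heegaard splitting of genus $g\geq 2$, and let $n\geq 0$. There is a core $K$ of $V$ such that
$$d(V(r),W)=n\quad\text{for every slope } r\neq\mu$$
if and only if $(g,n)\neq(2,1)$.}
\medskip

Here $\mu$ is the meridional slope of $K$, and $V(r)$ is the handlebody obtained from $V$ by $r$-surgery on $K$. The distance $d(V(r),W)$ is measured in the curve complex of $\Sigma$, between the disk sets of the two handlebodies. The horizontal $\frac1m$-surgeries with $m\neq 0$ are among the surgeries covered. The trivial surgery has to be excluded when $n>0$, since $d(V,W)=0$.

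The same conclusion holds for any genus $g$ splitting of a closed orientable manifold other than $\#^g(S^1\times S^2)$, whenever $n\geq 2$ and $n>d(V,W)$; see Theorem \ref{closed}. Our second main result makes no assumption on the knot. We write $\Delta(r,s)$ for the intersection number of two slopes.

\medskip
\noindent{\bf Theorem \ref{threeslopes}.}
{\it Let $C\cup_\Sigma W$ be a Heegaard splitting of genus $g\geq2$ in which $\partial_-C$ is a torus, and let $V(r)$ be the handlebody obtained by filling $C$ along the slope $r$. If $\Delta(r,s)\geq 2$, then
$$\max\{d(V(r),W),\,d(V(s),W)\}\ \geq\ d(C,W)-54 .$$
Hence all slopes $r$, with at most three exceptions, satisfy
$$d(C,W)-54\ \leq\ d(V(r),W)\ \leq\ d(C,W).$$}

For a knot in $S^3$ this applies to every non-integral surgery (Corollary \ref{allknots}). We have not been able to decide whether three can be replaced by one.

\medskip

The closest earlier results are the following. In \cite{LM2}, Lustig and Moriah showed that for a generic curve on a Heegaard surface all non-trivial horizontal surgeries have distance at least $n$. Yoshizawa \cite{Yo} placed the distance after a sufficiently high twist in an interval of length $2$, and computed it when the initial manifold is the double of a handlebody. Splittings of distance exactly $n$ were built in \cite{IJK}, \cite{QZG} and \cite{Jo}, without prescribing a manifold from which they arise by surgery on a knot. Ma, Qiu and Zou \cite{MQZ} in genus two, and Zou \cite{Zo} in general, proved that if $d(C,W)\geq 3$ then the slopes which lower the distance lie in a ball in the Farey graph. Such a ball contains infinitely many slopes, and its radius is not universal.

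Section 2 contains estimates for bicorn curves, which are used for Theorem \ref{threeslopes}. Section 3 treats {\it thin} sets of curves, which are used for the exact distances. Both are applied to Heegaard splittings in Section 4, and the surgery theorems are deduced in Section 5.

\section{Waves and bicorns in the curve complex}

Throughout, $\Sigma$ is a closed orientable surface of genus $g\geq 2$. A {\it curve} is an essential simple closed curve, usually taken up to isotopy, and $i(x,y)$ is the geometric intersection number. The curves are the vertices of the curve complex $\mathcal C(\Sigma)$, and disjoint curves span an edge of length $1$. We write $d$ for the path metric on the $1$-skeleton. The distance between two sets always means the minimal distance between their elements. If $i(x,y)\leq 2$ then $x$ and $y$ do not fill $\Sigma$, so $d(x,y)\leq 2$. Unless we say otherwise, curves are placed pairwise in minimal position and without triple points.

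Let $H$ be a compression body with $\partial_+H=\Sigma$. Handlebodies are allowed, but the product $\Sigma\times I$ is not. A {\it meridian} of $H$ is a curve on $\Sigma$ which bounds a disk in $H$, and $\D(H)$ is the set of meridians. We abbreviate $d(x,\D(H))$ to $d(x,H)$. The {\it distance} of a Heegaard splitting $H\cup_\Sigma H'$ is $d(H,H')=d(\D(H),\D(H'))$, see \cite{He}.

\begin{definition}[\cite{PS}]
A {\it bicorn} of two curves $x,y$ is either $x$, or $y$, or the union of a subarc of $x$ and a subarc of $y$ which meet exactly in their two endpoints. Every bicorn is essential, because $x$ and $y$ form no bigon.
\end{definition}

\begin{remark}\label{wave}
Let $\E$ be a union of disjoint meridians of $H$, and let $x$ be a meridian which is transverse to $\E$ and meets it. Choose disks for these curves which intersect only in arcs. An arc that is outermost in the disk of $x$ cuts off a subarc $\omega$ of $x$, which we call a {\it wave} of $x$ with respect to $\E$.

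The interior of $\omega$ misses $\E$, and its two ends arrive at one curve $c\in\E$ from the same side. They divide $c$ into arcs $\alpha_1,\alpha_2$. Each loop $\omega\cup\alpha_i$ can be pushed off $\omega\cup\E$ to a loop $z_i$, which bounds a disk in $H$ disjoint from the disks of $\E$. Moreover
\begin{equation}\label{count}
|z_1\cap x|+|z_2\cap x|=|c\cap x|-2 .
\end{equation}
If $x$ and $c$ are in minimal position, then $z_1,z_2$ are isotopic to bicorns, and hence are meridians.
\end{remark}

\begin{lemma}[\cite{PS}, Lemma 2.6]\label{slim}
Let $x,y,w$ be curves and let $b$ be a bicorn of $x,y$. Then there is a bicorn $b'$ of $x,w$ or of $w,y$ with $i(b,b')\leq 2$. In particular $d(b,b')\leq 2$.
\end{lemma}

The next lemma is known; see \cite{Ji} for a version with constant $14$. We include a short proof, which follows the method of Bowditch \cite{Bo}.

\begin{lemma}\label{sixteen}
Every bicorn of $x,y$ lies within distance $16$ of every geodesic from $x$ to $y$.
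\end{lemma}

\begin{proof}
If $d(x,y)\leq 1$ the only bicorns are $x$ and $y$. By repeated bisection, Lemma \ref{slim} thus shows that a bicorn of the endpoints of a path of length at most $2^j$ lies within $2j$ of that path.

Fix $N$, and let $t$ be the maximum of $d(b,\gamma)$ over all geodesics $\gamma$ of length at most $N$ and all bicorns $b$ of the endpoints of $\gamma$. It is finite, by the previous paragraph. Choose $\gamma$ and $b$ which attain it, let $x,y$ be the endpoints of $\gamma$, and let $v\in\gamma$ satisfy $d(b,v)=t$. By Lemma \ref{slim} and symmetry we may assume that $b$ is within $2$ of a bicorn of $x,v$.

If $d(x,v)\leq 2t+5$ put $x'=x$. Otherwise let $x'$ be the vertex of $\gamma$ between $x$ and $v$ with $d(x',v)=2t+5$. Then $b$ is within $4$ of a bicorn of $x',v$, or else $x'\neq x$ and $b$ is within $4$ of a bicorn of $x,x'$. In the second case $b$ is within $t+4$ of a vertex $u$ of $\gamma$ between $x$ and $x'$. This gives $2t+5\leq d(u,v)\leq 2t+4$, which is absurd. So the first case holds, and
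$$t\leq 4+2\lceil\log_2(2t+5)\rceil .$$
This forces $t\leq 16$.
\end{proof}

\begin{lemma}\label{meridianpath}
Any two meridians $w,w'$ of $H$ are joined by a path in $\mathcal C(\Sigma)$ whose vertices are meridians of $H$ and bicorns of $w,w'$.
\end{lemma}

\begin{proof}
Put $z_0=\alpha_0=w$. Suppose that we have a meridian $z_j$, transverse to $w'$, which meets $w'$ only in a subarc $\alpha_j$ that it shares with $w$. If $z_j$ misses $w'$, we end the path with $w'$. Otherwise let $\omega$ be a wave of $w'$ with respect to $z_j$, and let $\alpha$ be a subarc of $\alpha_j$ which joins its endpoints. Then $z_{j+1}=\omega\cup\alpha$ is a bicorn of $w,w'$, so it is essential. By Remark \ref{wave} it is a meridian, and it can be isotoped off $z_j$. Pushing $\omega$ off $w'$ shortens $\alpha$ to an arc $\alpha_{j+1}$ as required. By (\ref{count}) the number of intersections with $w'$ has dropped, so the process ends.
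\end{proof}

We deduce a form of the quasi-convexity of disk sets, which is due to Masur and Minsky \cite{MM3} and, with a uniform constant, can be found in \cite{Vo}.

\begin{proposition}\label{convex}
If $b$ is a bicorn of two curves $x,y$, then
$$d(b,H)\leq\max\{d(x,H),d(y,H)\}+52 .$$
\end{proposition}

\begin{proof}
Let $n$ be the maximum, and let $w,w'\in\D(H)$ be closest to $x$ and $y$ respectively. By two applications of Lemma \ref{slim}, $b$ is within $4$ of a bicorn $b'$ of one of the pairs $(x,w)$, $(w,w')$, $(w',y)$. For the first and the last pair, Lemma \ref{sixteen} gives $d(b',H)\leq n+16$.

For the middle pair, $b'$ is within $16$ of a vertex $v$ on a geodesic $\gamma$ from $w$ to $w'$. The vertex $v$ divides $\gamma$ into two closed halves. Every vertex of the path from Lemma \ref{meridianpath} is within $16$ of $\gamma$. So this path has two equal or adjacent vertices which are within $16$ of points $p,p'$ in the first and the second half respectively. Then $d(p,p')\leq 33$, and $v$ is within $16$ of $p$ or of $p'$. Hence $d(v,H)\leq 32$ and $d(b',H)\leq 48$.
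\end{proof}

\section{Thin sets of curves}

In this section $e$ is a non-separating curve on $\Sigma$, and $Y$ is the complement of an open annular neighborhood of $e$. So $Y$ has genus $g-1\geq 1$ and two boundary components. Curves in $Y$ are understood to be non-peripheral. Let $d_Y$ be the metric of the arc and curve graph of $Y$. Bounded distance between curves in this graph implies bounded distance in the curve graph of $Y$ (\cite{MM2}, Lemma 2.2).

For a curve $x\neq e$ on $\Sigma$, let $\pi(x)$ be the non-empty set of components of $x\cap Y$. If $x,x'\neq e$ are disjoint, then all elements of $\pi(x)\cup\pi(x')$ are disjoint.

We regard curves in $Y$ as points of the sphere $\PML(Y)$ of projective measured laminations. We use three standard facts, for which see \cite{FLP}, \cite{Iv} and \cite{MP}.

\begin{enumerate}
\item[(P1)] Every orbit of the mapping class group of $Y$ is dense in $\PML(Y)$.
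\item[(P2)] A pseudo-Anosov map $\psi$ has two fixed points $\lambda^\pm$ in $\PML(Y)$. As $j\to\infty$, the maps $\psi^{-j}$ converge to $\lambda^-$ uniformly on compact sets which miss $\lambda^+$. Two pseudo-Anosov maps which share one fixed point share both.
\item[(P3)] Let $\lambda$ be a fixed point of a pseudo-Anosov map. If $a_j,b_j$ are curves in $Y$ with $a_j\to\lambda$ and $d_Y(a_j,b_j)$ bounded, then $b_j\to\lambda$.
\end{enumerate}

The last fact is Kobayashi's argument (\cite{Ko}, \cite{He}). A limit of curves disjoint from the $a_j$ has zero intersection with $\lambda$. It equals $\lambda$, since $\lambda$ is filling and uniquely ergodic. One then inducts on the distance.

\begin{definition}
A non-empty set of curves in $Y$ is {\it thin} if it is not dense in $\PML(Y)$.
\end{definition}

Let $G$ be the group of mapping classes of $Y$ which preserve both boundary components and become trivial when these are capped off by disks. It is a normal subgroup of the mapping class group. By Kra's theorem \cite{Kr} on pushing a puncture along a filling loop, it contains a pseudo-Anosov map.

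\begin{remark}\label{extend}
Suppose that $e$ is a meridian of a handlebody $V$. Then every element of $G$ is induced by a homeomorphism of $V$ which fixes $e$. Indeed, cut $V$ along a disk bounded by $e$ to get a handlebody $V'$. Represent the element by a map which fixes $\partial Y$ pointwise, and extend it by the identity over the two copies of the disk. The result is isotopic to the identity of $\partial V'$. So it extends over $V'$, and we can reglue.
\end{remark}

The following lemma adapts the use of pseudo-Anosov maps in \cite{He} and \cite{MMS}.

\begin{lemma}\label{push}
If $A$ and $B$ are thin, then $d_Y(\varphi A,B)$ is unbounded as $\varphi$ ranges over $G$.
\end{lemma}

\begin{proof}
By (P1), a pseudo-Anosov element of $G$ has conjugates $\psi_1,\psi_2\in G$ whose attracting points satisfy $\lambda_1^+\notin\overline A$, $\lambda_2^+\notin\overline B$ and $\lambda_1^+\neq\lambda_2^+$. By (P2) we have $\lambda_1^-\neq\lambda_2^-$, and the sets $\psi_1^{-j}A$ and $\psi_2^{-j}B$ converge uniformly to $\lambda_1^-$ and $\lambda_2^-$. Now (P3) gives
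$$d_Y(\psi_2^{j}\psi_1^{-j}A,B)=d_Y(\psi_1^{-j}A,\psi_2^{-j}B)\longrightarrow\infty .\qedhere$$
\end{proof}

For the rest of this section $H$ is a compression body with $e\notin\D(H)$. We write $\D_Y(H)$ for the set of meridians of $H$ which lie in $Y$. Our aim is to show that $\pi(\D(H))$ stays close to a thin set. The first step is a variant of arguments in \cite{Li}, \cite{MS} and \cite{JMM}.

\begin{lemma}\label{outermost}
Let $j\in\{1,2\}$, and suppose that the set $\mathcal S_j$ of meridians $y$ of $H$ with $i(y,e)\leq j$ is non-empty. Then for every $x\in\D(H)$ some element of $\pi(x)$ is disjoint from some $y\in\mathcal S_j$.
\end{lemma}

\begin{proof}
Choose $y\in\mathcal S_j$ to minimize $i(x,y)$. We may assume that $i(x,y)>0$, so that $x$ has a wave $\omega$ with respect to $y$. One of the two arcs into which $\partial\omega$ divides $y$ meets $e$ at most $j-1$ times. If $\omega$ met $e$ at most once, then its union with this arc would belong to $\mathcal S_j$, and (\ref{count}) would contradict the choice of $y$. So $\omega$ meets $e$ at least twice. Its interior therefore contains an element of $\pi(x)$, and this element misses $y$.
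\end{proof}

\begin{lemma}\label{compressible}
Suppose that $\D_Y(H)\neq\emptyset$. Then:
\begin{enumerate}
\item[(a)] Every $x\in\D(H)$ satisfies $d_Y(\pi(x),\D_Y(H))\leq 2$.
\item[(b)] The set $\D_Y(H)$ is thin.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $y\in\mathcal S_1$ be given by Lemma \ref{outermost}. If $y$ misses $e$ then $y\in\D_Y(H)$. Otherwise the boundary of a regular neighborhood of $y\cup e$ is a band sum of two copies of $y$. It belongs to $\D_Y(H)$, and it is disjoint from $y$.

(b) Let $\E$ be a maximal collection of disjoint, pairwise non-isotopic curves in $\D_Y(H)$, and put
$$U=\{\lambda\in\PML(Y)\mid i(\lambda,c)<2\,i(\lambda,c')\ \text{ for all }c,c'\in\E\}.$$
This set is open. It is non-empty: extend $\E$ to a pants decomposition of $Y$, and take a multicurve which meets each interior pants curve twice.

Suppose that $x\in\D_Y(H)$ lies in $U$. Taking $c=c'$ shows that $x$ meets $\E$, so $x$ has a wave with ends on some $c\in\E$. The curves $z_1,z_2$ of Remark \ref{wave} are meridians, so they are not parallel to $e$. Thus they belong to $\D_Y(H)$. They miss $\E$, so by maximality they are isotopic to members of $\E$. But (\ref{count}) gives $2\,i(x,z_k)<i(x,c)$ for $k=1$ or $k=2$, which contradicts $x\in U$.
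\end{proof}

When $\D_Y(H)$ is empty we use the following theorem of Li; see also \cite{MS}.

\begin{theorem}[\cite{Li}, Theorem 1]\label{li}
Suppose that every meridian of $H$ intersects $e$. Then either $\pi(\D(H))$ has finite $d_Y$-diameter, or $H$ is an $I$-bundle over a compact surface, $Y$ is a component of its horizontal boundary, and its vertical boundary is a single annulus.
\end{theorem}

\begin{proposition}\label{thin}
Let $H$ be any compression body with $e\notin\D(H)$. There are a thin set $B$ and a constant $\beta$ such that $d_Y(\pi(x),B)\leq\beta$ for all $x\in\D(H)$.
\end{proposition}

\begin{proof}
If $\D_Y(H)\neq\emptyset$ we use Lemma \ref{compressible}. If $\pi(\D(H))$ has finite diameter we let $B$ consist of a single curve. By Theorem \ref{li} there remains the case where $\D_Y(H)=\emptyset$ and $H$ is an $I$-bundle. As $Y$ has two boundary components, the bundle is twisted. So $H$ is the quotient of $Y\times[0,1]$ by $(p,t)\mapsto(\tau p,1-t)$, where $\tau$ is a free orientation reversing involution of $Y$. Put
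$$B=\{z\mid z\text{ is a curve in }Y\text{ and }d_Y(z,\tau z)\leq 3\}.$$

Vertical disks show that $\mathcal S_2\neq\emptyset$, while the band sum used in Lemma \ref{compressible} shows that $\mathcal S_1=\emptyset$. Given $x\in\D(H)$, let $y\in\mathcal S_2$ be given by Lemma \ref{outermost}. Then $y\cap Y$ consists of two disjoint arcs $a,a'$. Lift the disk bounded by $y$ to $Y\times[0,1]$ and project it to $Y$. This gives a proper homotopy from $a$ to $\tau a'$. Hence $\tau a$ is isotopic to $a'$, and $d_Y(a,\tau a)\leq 1$. Any curve in $Y$ which misses $a$ therefore lies in $B$, and $d_Y(\pi(x),B)\leq 2$.

It remains to see that $B$ is thin. The map $\tau$ does not fix every curve in $Y$. Otherwise, for intersecting curves $u,v$ and the Dehn twist $\delta_u$, we would get $\delta_u(v)=\tau\delta_u(v)=\delta_u^{-1}(v)$, which is false. So the closed set of fixed points of $\tau$ is not all of $\PML(Y)$. By (P1) some fixed point $\lambda$ of a pseudo-Anosov map has $\tau\lambda\neq\lambda$. By (P3), $\lambda\notin\overline B$.
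\end{proof}

\section{Heegaard splittings}

Let $V$ be a handlebody and $W$ a compression body, with $\partial V=\Sigma=\partial_+W$.

\begin{definition}
A knot $K\subset V$ is a {\it core} if there are $g-1$ disjoint disks, missing $K$, which cut $V$ into a solid torus with core curve $K$. The exterior $C$ of $K$ in $V$ is a compression body, and $T=\partial_-C$ is a torus. Filling $C$ along a slope $r$ on $T$ gives a handlebody $V(r)$ with boundary $\Sigma$. The meridional slope is denoted by $\mu$, so that $V(\mu)=V$.
\end{definition}

Every compression body whose inner boundary is a torus arises in this way. Since $\D(C)\subset\D(V(r))$, we always have $d(V(r),W)\leq d(C,W)$.

A {\it complete system} for $C$ is a collection $\E$ of $g-1$ disjoint meridians whose disks cut $C$ into $T\times[0,1]$. Each $c\in\E$ leaves two disks $c^+,c^-$, its {\it scars}, on the outer boundary torus, which we identify with $T$. Curves and arcs in $\Sigma\smallsetminus\E$ can thus be viewed in $T$. We say that $K$ is {\it dual} to a curve $e$ if $e$ misses some complete system and has slope $\mu$ in $T$. Every non-separating meridian of $V$ has a dual core, because it is part of a {\it cut system}, that is, of $g$ disjoint meridians whose disks cut $V$ into a ball.

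\begin{remark}\label{exchange}
Suppose that a curve $z\subset\Sigma\smallsetminus\E$ bounds a disk in $T$. Then $z$ is a meridian of $C$. If this disk contains exactly one of the two scars of $c\in\E$, then replacing $c$ by $z$ gives another complete system. Indeed, the disk of $z$ cuts a ball off $T\times[0,1]$, and regluing along $c$ attaches this ball again along one disk.
\end{remark}

The next lemma is what allows us to treat all non-trivial slopes at once.

\begin{lemma}\label{samedisks}
Let $K$ be dual to $e$, let $Y$ be as in Section 3, and let $r\neq\mu$. Then $e\notin\D(V(r))$, and $\D_Y(V(r))=\D_Y(C)\neq\emptyset$.
\end{lemma}

\begin{proof}
Let $\E$ be a complete system which misses $e$. Its curves lie in $\D_Y(C)$. Cut $C$ along the annulus $e\times[0,1]\subset T\times[0,1]$, and call the result $C'$. Then $Y\subset\partial C'$, and the inclusion $C'\subset V(r)$ induces the natural map
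$$\langle\mu\rangle*F_{g-1}\longrightarrow\big(\pi_1(T)/\langle r\rangle\big)*F_{g-1},$$
where $F_{g-1}$ is the free group given by the $1$-handles. As $r\neq\mu$, this map is injective. So $e$ is not null-homotopic in $V(r)$, and a curve in $Y$ which is null-homotopic in $V(r)$ is null-homotopic in $C$. Dehn's lemma finishes the proof.
\end{proof}

We now force short paths through $e$ by making a subsurface projection large. This device was used to obtain exact distances in \cite{IJK}, \cite{QZG} and \cite{Jo}.

\begin{proposition}\label{step}
Let $e$ be a non-separating meridian of $V$ with $d(e,W)=q\geq 1$. Then there is a core $K$ of $V$ such that
$$d(V(r),W)=d(C,W)=q+1\quad\text{for all }r\neq\mu .$$
Moreover, $V$ has a non-separating meridian $e'$ with $d(e',W)=q+1$.
\end{proposition}

\begin{proof}
Let $K_0$ be a core dual to $e$, with exterior $C_0$. By Lemmas \ref{samedisks} and \ref{compressible} the set $A=\D_Y(C_0)$ is thin. Since $e\notin\D(W)$, Proposition \ref{thin} gives a thin set $B$ and a constant $\beta$ for $W$. By Lemma \ref{push} there is $\varphi\in G$ with
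$$d_Y(\varphi A,B)>q+\beta+2 .$$
Extend $\varphi$ over $V$ as in Remark \ref{extend}, and put $K=\varphi(K_0)$. This core is dual to $e$. By Lemma \ref{samedisks},
$$\D_Y(V(r))=\D_Y(C)=\varphi A\quad\text{for all }r\neq\mu .$$

Suppose that $r\neq\mu$ and that $x_0,\dots,x_\ell$ is a path from $\D(V(r))$ to $\D(W)$ with $\ell\leq q$. We have $x_0\neq e$ by Lemma \ref{samedisks}. For $i\geq 1$ we have $x_i\neq e$, because $d(x_i,W)<q$. So every element of $\pi(x_0)$ is within $d_Y$-distance $q$ of every element of $\pi(x_\ell)$. By Lemma \ref{compressible}(a), applied to $V(r)$, the set $\pi(x_0)$ comes within $2$ of $\varphi A$. The set $\pi(x_\ell)$ comes within $\beta$ of $B$. This contradicts the choice of $\varphi$. Hence $d(V(r),W)\geq q+1$.

Now let $e'$ be a curve in a complete system for $C$ which misses $e$. It is a non-separating meridian of $V$, and
$$q+1\leq d(V(r),W)\leq d(C,W)\leq d(e',W)\leq q+1 .\qedhere$$
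\end{proof}

\begin{theorem}\label{exact}
Suppose that $\D(V)\not\subset\D(W)$. Let $n\geq 2$ and $n>d(V,W)$. Then there is a core $K$ of $V$ such that $d(V(r),W)=d(C,W)=n$ for all $r\neq\mu$.
\end{theorem}

\begin{proof}
We first find a non-separating meridian $e$ of $V$ with $d(e,W)=\max\{d(V,W),1\}$.

Suppose that $d(V,W)\geq 1$, and let $x_0,x_1,\dots$ be a shortest path from $\D(V)$ to $\D(W)$. If $x_0$ is non-separating, take $e=x_0$. Otherwise the disk of $x_0$ cuts $V$ into two handlebodies of positive genus, and $x_1$ lies on one of them. Take for $e$ a non-separating meridian of the other one.

Suppose that $d(V,W)=0$, and let $x$ be a common meridian. There is a cut system of $V$ disjoint from $x$. It normally generates the kernel of $\pi_1(\Sigma)\to\pi_1(V)$. Since $\D(V)\not\subset\D(W)$, one of its curves $e$ is not a meridian of $W$. Then $d(e,W)=1$.

In both cases $1\leq d(e,W)\leq n-1$. Repeated use of the last statement of Proposition \ref{step} gives a non-separating meridian of $V$ at distance exactly $n-1$ from $\D(W)$. One more application gives $K$.
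\end{proof}

We turn to arbitrary cores. The proof of the next proposition minimizes a disk system in the manner of Whitehead's algorithm.

\begin{proposition}\label{key}
Let $K$ be any core of $V$, and let $\Delta(r,s)\geq 2$. For any $x\in\D(V(r))$ and $y\in\D(V(s))$ there are a bicorn $b$ of $x,y$ and a meridian $z$ of $C$ with $i(b,z)\leq 2$.
\end{proposition}

\begin{proof}
Choose a complete system $\E$ for $C$ whose total intersection number with $x$ is minimal. For an arc or curve $\alpha$ transverse to $x$ we write $|\alpha|=|\alpha\cap x|$. By Remark \ref{exchange},
\begin{equation}\label{minimal}
|z|\geq|c|
\end{equation}
whenever $c\in\E$ and $z\subset\Sigma\smallsetminus\E$ bounds a disk in $T$ which contains exactly one scar of $c$.

If $x$ or $y$ misses $\E$ we are done. Otherwise let $\omega_x$ and $\omega_y$ be waves of $x$ and $y$ with respect to $\E$, in $V(r)$ and $V(s)$ respectively. After collapsing each scar to a point, they become simple loops $\ell_x,\ell_y$ in $T$. The loop $\ell_x$ is null-homotopic in the solid torus obtained by cutting $V(r)$ along $\E$. So it is inessential or has slope $r$. Likewise $\ell_y$ is inessential or has slope $s$.

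We claim that it suffices to find
\begin{equation}\label{goal}
\text{a meridian $z$ of $C$, disjoint from $\omega_y$, with $|z|\leq 2|\omega_y|$.}
\end{equation}
If $|\omega_y|\leq 1$ we can then take $b=x$. Otherwise the points of $x\cap\omega_y$ cut $x$ into $|\omega_y|$ arcs, and one of these meets $z$ at most twice. Its union with a subarc of $\omega_y$ is the required bicorn.

\smallskip
\noindent{\it Case 1: One of the loops is inessential.}
Let $\omega$ be the corresponding wave, with ends on the scar $c^+$. Let $\alpha_1,\alpha_2,z_1,z_2$ be as in Remark \ref{wave}. The curves $z_1,z_2$ are essential in $\Sigma$ and bound disks in $T$, so they are meridians of $C$. The two disks are nested, and $c^+$ is the only scar which lies in one of them but not in the other. So one of the disks, say that of $z_1$, contains exactly one scar of $c$. Hence $|z_1|\geq|c|$ by (\ref{minimal}).

By (\ref{count}) this rules out $\omega=\omega_x$. So $\omega=\omega_y$, and
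$$|\alpha_1|+|\omega_y|=|z_1|\geq|c|=|\alpha_1|+|\alpha_2| .$$
Therefore $|z_2|=|\alpha_2|+|\omega_y|\leq 2|\omega_y|$, and $z_2$ satisfies (\ref{goal}).

\smallskip
\noindent{\it Case 2: The loops have slopes $r$ and $s$.}
If $\omega_x$ and $\omega_y$ meet at least twice, then their union contains a bicorn which misses $\E$, and we are done. So assume that they meet at most once. As $\Delta(r,s)\geq 2$, they must then cross exactly once and end on the same scar $c^+$. The loops $\ell_x,\ell_y$ meet in two points and are in minimal position.

It follows that the complement of $\omega_x\cup\omega_y\cup c^+$ in $T$ consists of two open disks $Q_1,Q_2$, and that each of the two halves of $\omega_y$ has $Q_1$ on one side and $Q_2$ on the other. Number the disks so that $c^-\subset Q_1$.

Let $t=|\omega_y|-1$ be the number of points of $x\cap\omega_y$ which are not on $\omega_x$. Let $u_i$ be the number of points of $x\cap\partial c^+$ on the boundary of $Q_i$, not counting the ends of $\omega_x$. Let $z_i$ be the boundary of $Q_i$, pushed slightly into $Q_i$. Then
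$$|c|=u_1+u_2+2,\qquad |z_1|=u_1+t,\qquad |z_2|=u_2+t .$$
The disk bounded by $z_1$ contains $c^-$ but not $c^+$. So (\ref{minimal}) gives
$$t\geq u_2+2 .$$

If $Q_2$ contains a scar, then $z_2$ is essential in $\Sigma$ and hence is a meridian of $C$. As $|z_2|\leq 2t$, it satisfies (\ref{goal}).

If $Q_2$ contains no scar, then $x\cap Q_2$ consists of arcs which have, in total, $t$ ends on $\omega_y$ and $u_2<t$ ends on $c^+$. So one of these arcs joins two distinct points of $\omega_y$. Its union with a subarc of $\omega_y$ is a bicorn which misses $\E$.
\end{proof}

\begin{theorem}\label{threeslopes}
Let $C\cup_\Sigma W$ be a Heegaard splitting of genus $g\geq 2$ in which $\partial_-C$ is a torus. If $\Delta(r,s)\geq 2$, then
$$\max\{d(V(r),W),\,d(V(s),W)\}\ \geq\ d(C,W)-54 .$$
Hence all slopes $r$, with at most three exceptions, satisfy
$$d(C,W)-54\ \leq\ d(V(r),W)\ \leq\ d(C,W).$$
\end{theorem}

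\begin{proof}
Let $n$ be the maximum. Choose $x\in\D(V(r))$ and $y\in\D(V(s))$ within distance $n$ of $\D(W)$. Proposition \ref{key} gives a bicorn $b$ of $x,y$ with $d(b,C)\leq 2$. Proposition \ref{convex} gives $d(b,W)\leq n+52$. Thus $d(C,W)\leq n+54$. For the last statement, a set of slopes with pairwise intersection number $1$ has at most three elements.
\end{proof}

\section{Applications to $3$-manifolds}

We first relate our surgeries to the horizontal ones of \cite{LM1}. Let $K$ be a core of $V$, dual to a curve $e$ which misses the complete system $\E$. Choose a curve $k\subset\Sigma\smallsetminus\E$ which meets $e$ once. Then $K$ is isotopic to $k$ in $V$, and $\Sigma$ determines a slope $\sigma$ with $\Delta(\sigma,\mu)=1$. Horizontal $\frac1m$-surgery on $k$ is surgery along the slope $\mu+m\sigma$. The handlebody $V(\mu+m\sigma)$ has the cut system $\delta_k^{m}(\E\cup e)$, for the appropriate orientation of $\sigma$. So $V(\mu+m\sigma)\cup_\Sigma W$ is the splitting obtained by an $m$-fold Dehn twist along $k$.

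\subsection*{5.A. Application 1: surgery on knots in closed manifolds}

\begin{theorem}\label{closed}
Let $M=V\cup_\Sigma W$ be a Heegaard splitting of genus $g\geq 2$ of a closed orientable $3$-manifold, where $M$ is not $\#^g(S^1\times S^2)$. Let $n\geq 2$ and $n>d(V,W)$. Then there is a core $K$ of $V$ such that the induced splitting of the exterior of $K$, and that of every non-trivial surgery on $K$, has distance exactly $n$.
\end{theorem}

\begin{proof}
If $\D(V)\subset\D(W)$, then a cut system of $V$ bounds disks on both sides, and $M$ is $\#^g(S^1\times S^2)$. So Theorem \ref{exact} applies.
\end{proof}

\begin{remark}\label{sharp}
(a) The excluded manifold is a true exception. If $\pi_1(M)$ is free of rank $g$, then the surjections from $\pi_1(V)$ and $\pi_1(W)$ to $\pi_1(M)$ are isomorphisms. Hence $\D(V)=\D(W)$, and every surgery on every core has distance $0$.

(b) If $d(V,W)\geq 3$, then no value $n<d(V,W)$ can be realized. Indeed, by Zou's theorem (\cite{Zo}, Theorem 1.1), for any core all slopes outside a ball in the Farey graph satisfy $d(V(r),W)=d(C,W)\geq d(V,W)$. We do not decide the borderline case $n=d(V,W)>0$.
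\end{remark}

\subsection*{5.B. Application 2: surgery on knots in $S^3$}

Recall that by Waldhausen's theorem \cite{Wa} the $3$-sphere has a unique Heegaard splitting in each genus, and that its distance is $0$ when $g\geq 2$. For the value $n=1$ we need the following theorem of Yang and Lei \cite{YL}, which sharpens a result of Kobayashi and Qiu \cite{KQ}. Let an essential closed surface cut a compact orientable $3$-manifold into pieces $M_1,M_2$, and let each $M_i$ have a splitting of distance at least $2g(M_i)+1$, where $g(M_i)$ is its Heegaard genus. Then the amalgamation of the two splittings has minimal genus.

\begin{theorem}\label{sphere}
Let $S^3=V\cup_\Sigma W$ be the Heegaard splitting of genus $g\geq 2$, and let $n\geq 0$. There is a core $K$ of $V$ such that $d(V(r),W)=n$ for every slope $r\neq\mu$ if and only if $(g,n)\neq(2,1)$.
\end{theorem}

\begin{proof}
For $n\geq 2$ this is Theorem \ref{closed}. For $n=0$, choose a core which misses the disk of a common meridian of $V$ and $W$.

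Let $n=1$ and $g\geq 3$. By Theorem \ref{closed} there is a knot in $S^3$ whose exterior $M_1=C_1\cup W_1$ has a splitting of genus $g-1$ and distance $2g+1$. Here $W_1$ is a handlebody and $F=\partial M_1=\partial_-C_1$. Give the complementary solid torus its stabilized genus two splitting $V_2\cup W_2$, where $V_2$ is a handlebody and $\partial_-W_2=F$. We have $\D(V_2)\not\subset\D(W_2)$, since otherwise the solid torus would have fundamental group $\pi_1(W_2)=\mathbb Z^2*\mathbb Z$. By Theorem \ref{exact} there is a core $K$ of $V_2$ such that $M_2(r)=V_2(r)\cup W_2$ has distance $2g+1$ for all $r\neq\mu$.

Amalgamate the splittings of $M_1$ and $M_2(r)$ along $F$. One handlebody of the result is $V_2(r)$ together with the $g-2$ one-handles of $C_1$. The other is $W_1$ together with the one-handle of $W_2$. For $r=\mu$ this is a genus $g$ splitting of $S^3$, which we identify with $V\cup_\Sigma W$. Then $K$ is a core of $V$, and for each $r$ the amalgamation is $V(r)\cup_\Sigma W$. The cocores of the one-handles just mentioned are disjoint, so $d(V(r),W)\leq 1$.

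Let $r\neq\mu$. Since $M_1$ and $M_2(r)$ have splittings of distance at least $2$, they are irreducible and have incompressible boundary \cite{CG}. So their union is irreducible and $F$ is essential in it. By \cite{YL} the amalgamation has minimal genus. A splitting of distance $0$ of an irreducible manifold is stabilized, by \cite{Wa}. Hence $d(V(r),W)=1$.

Finally we recall why no genus two splitting of a closed manifold has distance $1$. Let $x,y$ be disjoint, non-isotopic meridians of the two handlebodies. If $x$ is separating, replace it by the non-separating meridian on the side away from $y$. Then do the same for $y$. Now $x\cup y$ cuts $\Sigma$ into a four-holed sphere. A curve in it which separates the two copies of $x$ from the two copies of $y$ is a meridian of both handlebodies.
\end{proof}

\subsection*{5.C. Application 3: arbitrary knots in $S^3$}

\begin{corollary}\label{allknots}
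Let $K\subset S^3$ be any knot, and let its exterior have a Heegaard splitting of genus $g\geq 2$ and distance $n$. Then for every non-integral slope $r\neq\mu$ the induced splitting of the surgered manifold has distance between $n-54$ and $n$. The same holds for all integral slopes, except possibly for one integer or two consecutive integers.
\end{corollary}

\begin{proof}
There is nothing to prove if $n\leq 54$. Otherwise the estimate fails for $\mu$, whose filling has distance $0$. By Theorem \ref{threeslopes}, any other slope for which it fails meets $\mu$ once, and so is an integer. Any two such integers also meet once, and so are consecutive.
\end{proof}

We close by comparing these results with earlier work. Minsky, Moriah and Schleimer \cite{MMS} found knots in $S^3$ whose exteriors have splittings of arbitrarily high distance. Campisi and Rathbun \cite{CR} extended this to all closed manifolds, after one stabilization of the given splitting. Theorem \ref{closed} needs no stabilization, and it gives the exact distance.

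Since $\Delta(\mu+m\sigma,\mu+m'\sigma)=|m-m'|$, Theorem \ref{threeslopes} leaves at most two consecutive exceptional exponents for the horizontal surgeries on any core, against four for the knots constructed in \cite{LM1}. It does not contain Zou's theorem, which has no additive error. The constant $54$ is not claimed to be optimal.

The knots of Theorem \ref{sphere} with $n>54$ show that one exceptional slope has to be allowed. Whether one is always enough, with some universal constant in place of $54$, remains open here. The proof of Proposition \ref{key} fails for $\Delta(r,s)=1$, because the two waves may then end on different scars and cross only once.

\end{document}
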